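# A short proof of An's theorem on the constraint manifold with Bartnik boundary data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Z. An proved that the asymptotically flat solutions of the constraint equations with fixed Bartnik boundary data form a Banach manifold, and that the critical points of the ADM mass on it are the data admitting an asymptotically timelike generalised Killing field. We prove both statements without any elliptic boundary value problem. The linearised constraints are solved by an integral operator that propagates outward from the boundary. One Gronwall inequality then gives surjectivity, the splitting of the kernel, and a bounded Lagrange multiplier.

## 1. Statement and background

Let $M=\{x\in\mathbb R^3: r=|x|\ge1\}$ and $\Sigma=\partial M$. Put $n=x/r$, $S_\rho=\{r=\rho\}$ and $M_\rho=\{1\le r\le\rho\}$. Integrals and dot products are Euclidean unless stated otherwise, and repeated indices are summed. The weighted Hölder space $C^{k,\alpha}_q$ on $M$ has norm
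$$\sup_{\rho\ge1}\rho^q\|f(\rho\,\cdot)\|_{C^{k,\alpha}(M_2)}.$$
Fix an integer $m\ge2$, $0<\alpha<1$ and $\frac12<\tau\le1$. Set
$$\mathcal X=C^{m,\alpha}_\tau\times C^{m-1,\alpha}_{\tau+1}\ \ \text{(pairs of symmetric tensors)},\qquad \mathcal Y=C^{m-2,\alpha}_{\tau+2}(M;\mathbb R^4).$$

We describe initial data $(g,K)$ by $g$ and $\pi^{ij}=\sqrt g\,(K^{ij}-(\operatorname{tr}K)g^{ij})$. The phase space $\mathcal G$ consists of the pairs with $g>0$ and $(g-\delta,\pi)\in\mathcal X$. The constraint map $\Phi:\mathcal G\to\mathcal Y$ is
$$
\begin{aligned}
\Phi_0&=\sqrt g\,\big(\mathrm{Scal}_g-|K|^2+(\operatorname{tr}K)^2\big),\\
\Phi_i&=2\sqrt g\,(\operatorname{div}_gK-d\operatorname{tr}K)_i=2\partial_j(g_{ik}\pi^{kj})-\pi^{jk}\partial_ig_{jk}.
\end{aligned}
$$
Let $\gamma$ be the induced metric on $\Sigma$, $\nu$ the $g$-unit normal pointing into $M$, and $H=\operatorname{div}_\Sigma\nu$. The Bartnik data are
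$$\beta(g,\pi)=\big(\gamma,\ H,\ \operatorname{tr}_\gamma K,\ K(\nu,\cdot)|_{T\Sigma}\big).$$
The first entry is of class $C^{m,\alpha}$ and the others are of class $C^{m-1,\alpha}$. Both $\Phi$ and $\beta$ are smooth maps. Given $(u,Z)\in\mathcal Y$ and boundary data $b$, let
$$\mathcal C=\{(g,\pi)\in\mathcal G:\ \Phi=(u,Z),\ \beta=b\}.$$

**Theorem 1.** *If nonempty, $\mathcal C$ is an infinite-dimensional smooth Banach submanifold of $\mathcal G$, with tangent space $\ker D\Phi\cap\ker D\beta$.*

A *generalised Killing field*, or *KID*, is a pair $\xi=(N,X)$ of a function and a vector field, $C^2$ in the interior of $M$, with $D\Phi^*\xi=0$. Let $\mathbb P_\mu$ be the ADM energy–momentum, recalled in §4. Put $\mathbb P^\sharp=(-\mathbb P_0,\mathbb P_1,\mathbb P_2,\mathbb P_3)$ and $m_{\rm ADM}=(\mathbb P_0^2-\sum_i\mathbb P_i^2)^{1/2}$.

**Theorem 2.** *Suppose that $(u,Z)$ is integrable and that $(g,\pi)\in\mathcal C$ has timelike $\mathbb P$. The following are equivalent.*

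* *(i) $(g,\pi)$ is a critical point of $m_{\rm ADM}$ on $\mathcal C$.*
* *(ii) $(g,\pi)$ has a nonzero bounded KID.*
* *(iii) $(g,\pi)$ has a KID $\xi$ with $\xi-\mathbb P^\sharp\in C^{m,\alpha}_\tau$.*

These statements contain Theorems 1.2, 1.3 and 3.2 of An [An]. The hypothesis $(u,Z)\in C^{k,\alpha}_q$, $q\ge4$, made there implies integrability. In §§2–4 we assume $\tau<1$, as the body of [An] does. The introduction of [An] also allows $\tau=1$, which we treat in §5.

### Previous work

Bartnik [Ba] proved the corresponding results without boundary and proposed this variational approach to his quasi-local mass. Anderson and Jauregui [AJ] treated the time-symmetric case with boundary.

An's proof embeds the linearised constraints in a gauged Einstein-type boundary value problem with ten unknown functions. It proves ellipticity by symbol computations and by estimates for the system and its adjoint. It then analyses the cokernel in the dual of a Hölder space, splits the kernel by a separate argument, and varies a regularised Hamiltonian.

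More recently, Hirsch and Huang [HH, Proposition 5.3 and Appendix C] proved local surjectivity with Bartnik data for a modified constraint operator, on general asymptotically flat manifolds with boundary. An and Huang [AH] treat the scalar curvature map by adding an auxiliary equation and checking the complementing condition. As far as I know, the existing treatments of Bartnik data all pass through an elliptic boundary value problem.

Our flat solution operator comes from the gluing literature. The conic kernel, the angular partition of unity, and the symmetrisation in (7) are in Mao and Tao [MT], who build on Oh and Tataru [OT] and on Reshetnyak. They apply it to data close to flat. Isett, Mao, Oh and Tao [IMOT] give a general Sobolev theory of such operators, and announce results for rough coefficients and for initial data sets.

### What is new

The contribution is the proof, which rests on three observations.

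1. At every point of $\mathcal G$, a substitution turns $D\Phi$ into the *flat* double divergence plus lower-order terms.
2. With outward-pointing cones, the lower-order terms form a Volterra operator in the radius. They can therefore be inverted without smallness and without studying a cokernel. The resulting variations fix all of $g,\partial g,K$ on $\Sigma$, so ellipticity of the Bartnik data is not needed.
3. The same estimate bounds the ADM flux by the $L^1$ norm of the source. The Lagrange multiplier is therefore a bounded function from the start.

The facts about KIDs that we need go back to Beig and Chruściel [BC], and we prove them directly. The argument uses the radial structure of $\mathbb R^3\setminus B$, which is the setting of [An].

### Standard tools

We use the Fredholm alternative, the implicit function theorem, the first variations of scalar and mean curvature, and two classical facts about Hölder spaces.

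**(A)** *If $G$ is smooth on $\mathbb R^3\setminus\{0\}$ and homogeneous of degree $-1$, convolution with $G$ is continuous from $C_c^{k,\alpha}$ to $C^{k+2,\alpha}_{\rm loc}$ and from $L^\infty_c$ to $C^{1,\alpha}_{\rm loc}$.*

To recall the proof, write $G$ as a smooth function plus dyadic pieces $G^{(l)}$, $l\ge0$, supported where $|z|\sim2^{-l}$. Let $v_l=\partial^2G^{(l)}*f$ if $f\in C^{0,\alpha}_c$, and $v_l=\partial G^{(l)}*f$ if $f\in L^\infty_c$. Derivatives of $G^{(l)}$ have integral zero, so scaling gives $|v_l|+2^{-l}|\partial v_l|\le C2^{-l\alpha}\|f\|$. Hence $\sum v_l\in C^{0,\alpha}$. For $k>0$, differentiate $f$.

**(B)** *For $0\le j\le m$ there is a bounded linear map $\mathcal E_j:C^{m-j,\alpha}(\Sigma)\to C^{m,\alpha}(M)$, with values supported in $M_2$, such that on $\Sigma$ we have $\partial_r^i\mathcal E_j\phi=0$ for $i<j$ and $\partial_r^j\mathcal E_j\phi=\phi$.*

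This is the usual extension of traces [Tr, §3.3.3]. In a boundary chart one takes $t^j/j!$ times the mollification of $\phi$ at scale $t=r-1$.

## 2. An outward right inverse

Let $\mathcal U$ be the space of arrays $U^{jk}=U^{kj}\in C^{m,\alpha}_\tau(M;\mathbb R^4)$ with $U=\partial U=0$ on $\Sigma$. Consider any linear operator of the form
$$PU=\partial_j\partial_kU^{jk}+A\,\partial U+B\,U,\qquad A\in C^{m-1,\alpha}_{\tau+1},\quad B\in C^{m-2,\alpha}_{\tau+2}.\tag{1}$$

**Proposition 3.** *The operator $P:\mathcal U\to\mathcal Y$ has a bounded linear right inverse $R$. There is a constant $C$ such that, for all $f\in\mathcal Y$ vanishing near $\Sigma$ and all $\rho\ge1$,*
$$\int_{S_\rho}\big(|\partial Rf|+\rho^{-1}|Rf|\big)\le C\int_{M_\rho}|f|.\tag{2}$$

*Proof.* Let $\mathring C^{k,\alpha}_q\subset C^{k,\alpha}_q$ be the closed subspace of functions whose derivatives of order at most $k$ vanish on $\Sigma$. We extend such functions by zero to $\mathbb R^3$. Put $\mathring{\mathcal Y}=\mathring C^{m-2,\alpha}_{\tau+2}$.

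**Step 1: the flat operator.** Take a finite smooth partition of unity $\{\chi_s\}$ on $S^2$ whose supports have angular diameter at most $60^\circ$. Extend each $\chi_s$ homogeneously with degree zero. Define
$$G_s^{jk}(z)=\frac{\chi_s(z)}{\int_{S^2}\chi_s}\,\frac{z^jz^k}{|z|^3},\qquad (Tf)^{jk}=\sum_sG^{jk}_s*(\chi_sf).$$
A point $y$ contributes to $Tf(x)$ only if the angle between $y$ and $x-y$ is at most $60^\circ$. Projecting $x$ onto the direction of $y$ then gives
$$|x|\ge|y|+\tfrac12|x-y|.\tag{3}$$
So the integral defining $Tf(x)$ is over a bounded set, and $Tf$ vanishes on the unit ball when $f$ does.

For a test function $\varphi$ and $\omega\in S^2$ we have $\varphi(0)=\int_0^\infty t\,\frac{d^2}{dt^2}\varphi(t\omega)\,dt$. Averaging against $\chi_s(\omega)$ shows that $\partial_j\partial_kG_s^{jk}$ is the Dirac mass at $0$. Hence $\partial_j\partial_k(Tf)^{jk}=f$.

We claim that
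$$T:\mathring C^{m-2,\alpha}_q\to\mathring C^{m,\alpha}_{\min(q,3)-2}\quad\text{is bounded for }q>2,\ q\neq3.\tag{4}$$
Put $f_\rho=f(\rho\,\cdot)$, so that $(Tf)_\rho=\rho^2Tf_\rho$. Split $f_\rho$ with a cutoff supported in $\{\frac12<r<3\}$ and equal to $1$ near $M_2$. Fact (A) applies to the piece in this annulus. The inner piece meets only the smooth part of the kernel, and the outer piece does not contribute on $M_2$, by (3). Thus
$$\|Tf_\rho\|_{C^{m,\alpha}(M_2)}\le C\big(\|f_\rho\|_{C^{m-2,\alpha}(\frac12\le r\le3)}+\|f_\rho\|_{L^1(r\le1)}\big)\le C\rho^{-\min(q,3)}\|f\|_{C^{m-2,\alpha}_q},$$
which proves (4).

**Step 2: the flux estimate.** For $x\in S_\rho$, the kernels of $\partial T$ and $\rho^{-1}T$ are bounded by $C|x-y|^{-2}$. Fix $y$ with $d=\rho-|y|>0$. By (3), the points $x\in S_\rho$ to which $y$ contributes satisfy $d\le|x-y|\le2d$. They form a set of area at most $Cd^2$, on which the kernels are at most $Cd^{-2}$. By Fubini's theorem,
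$$\int_{S_\rho}\big(|\partial Tf|+\rho^{-1}|Tf|\big)\le C\int_{M_\rho}|f|.\tag{5}$$

**Step 3: the lower-order terms.** On $\mathring{\mathcal Y}$ we have $PT=I+E$, where $E=(A\partial+B)T$ maps $\mathring{\mathcal Y}$ to itself. The inclusion $C^{m,\alpha}_\tau\subset C^{m-1,\alpha}_0$ is compact by Arzelà–Ascoli, and $A\partial+B:C^{m-1,\alpha}_0\to\mathcal Y$ is bounded. So $E$ is compact, by (4).

Suppose $(I+E)v=f$, and put $\mu(\rho)=\int_{M_\rho}|v|$. By (5) and the decay of $A$ and $B$,
$$\mu(\rho)\le\int_{M_\rho}|f|+C\int_1^\rho t^{-1-\tau}\mu(t)\,dt.$$
Gronwall's inequality gives
$$\int_{M_\rho}|v|\le e^{C/\tau}\int_{M_\rho}|f|.\tag{6}$$
Thus $I+E$ is injective, and hence invertible by the Fredholm alternative. So $T(I+E)^{-1}$ is a bounded right inverse of $P$ on $\mathring{\mathcal Y}$. It satisfies (2), by (5) and (6).

**Step 4: sources that do not vanish on $\Sigma$.** Let $0\le j\le m-2$, and suppose that $\partial_r^if|_\Sigma=0$ for $i<j$. Set
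$$v=\mathcal E_{j+2}(\partial_r^jf|_\Sigma),\qquad U^{kl}=\delta^{kl}v.$$
Then $U\in\mathcal U$, and $PU$ is $\Delta v$ plus lower-order terms. In polar coordinates, the only derivative of $v$ of order at most $j+2$ that can be nonzero on $\Sigma$ is $\partial_r^{j+2}v$. Hence $\partial_r^i(f-PU)|_\Sigma=0$ for $i\le j$.

Do this successively for $j=0,\dots,m-2$. The result is a bounded linear map $J:\mathcal Y\to\mathcal U$, with values supported in $M_2$, such that $f-PJf\in\mathring{\mathcal Y}$ for all $f$, and $J=0$ on $\mathring{\mathcal Y}$. Take
$$R=J+T(I+E)^{-1}(I-PJ).\qquad\square$$

## 3. Proof of Theorem 1

Fix $(g,\pi)\in\mathcal G$ and write $L=D\Phi_{(g,\pi)}$. We write variations as $w=(h,\sigma)=(\dot g,\dot\pi)$. The variation of scalar curvature is $\operatorname{div}_g\operatorname{div}_gh-\Delta_g\operatorname{tr}h-\langle\mathrm{Ric},h\rangle$. Therefore
$$Lw=\Big(\partial_j\partial_k\big[\sqrt g\,(h^{jk}-(\operatorname{tr}h)g^{jk})\big],\ \ 2g_{il}\partial_j\sigma^{lj}\Big)+A'(\partial h,\sigma)+B'h,$$
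with coefficients $A'\in C^{m-1,\alpha}_{\tau+1}$ and $B'\in C^{m-2,\alpha}_{\tau+2}$.

For $U=(U_0,U_1,U_2,U_3)\in\mathcal U$, put $V^{i,jk}=\frac12g^{il}U_l^{jk}$ and define $\Lambda U=(h,\sigma)$ by
$$\sqrt g\,\big(h^{jk}-(\operatorname{tr}h)g^{jk}\big)=U_0^{jk},\qquad\sigma^{ij}=\partial_k\big(V^{i,jk}+V^{j,ik}-V^{k,ij}\big).\tag{7}$$
The first equation determines $h$ algebraically, and $\Lambda:\mathcal U\to\mathcal X$ is bounded. The tensor $\sigma$ is symmetric. Also $\partial_j\sigma^{ij}=\partial_j\partial_kV^{i,jk}$, because the other two terms cancel.

Hence $P=L\Lambda$ has the form (1). Moreover $h=\partial h=\sigma=0$ on $\Sigma$. Proposition 3 now gives
$$L\,\Lambda R=I,\qquad D\beta\circ\Lambda R=0.\tag{8}$$

Next, $D\beta$ has a bounded linear right inverse $\Theta$. To construct it, use the variables $(g,K)$ and prescribe the data in order.

* Extend the prescribed $\dot\gamma$ to a tensor $h$ on $M$, using $\mathcal E_0$.
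* Add $(\mathcal E_1\phi)g$ to $h$. This preserves $h|_\Sigma$ and changes $\dot H$ by $\nu(\mathcal E_1\phi)=|dr|_g\phi$. Choose $\phi$ to obtain the prescribed $\dot H$.
* The last two data are the tangential trace and the mixed components of $K|_\Sigma$. Adjust them by choosing $\dot K|_\Sigma$ algebraically, and extend $\dot K$ radially with a cutoff.

By (8), the map
$$(f,\dot b)\mapsto\Theta\dot b+\Lambda R(f-L\Theta\dot b)$$
is a bounded right inverse of $(L,D\beta)$. So $(L,D\beta)$ is onto and its kernel is complemented. The implicit function theorem shows that $\mathcal C$ is a smooth submanifold with the stated tangent space.

If $D\beta(w)=0$, then $w-\Lambda RLw$ is tangent to $\mathcal C$ and equals $w$ on $\Sigma$. We may take $h=0$ and $\dot K|_\Sigma=\phi\,dr\otimes dr$ for any smooth $\phi$. So the tangent space is infinite-dimensional. $\square$

## 4. Proof of Theorem 2

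### The energy–momentum

For $w=(h,\sigma)$, put
$$F_0^j(w)=\partial_kh_{jk}-\partial_jh_{kk},\qquad F_i^j(w)=2\sigma^{ij},\qquad\mathbb P_\mu(w)=\frac1{16\pi}\lim_{\rho\to\infty}\int_{S_\rho}F_\mu^j(w)\,n_j.$$
The limit exists whenever $\operatorname{div}F(w)=\partial_jF^j(w)$ is integrable. The ADM energy–momentum is $\mathbb P(g,\pi)$.

Separating the linear part of $\Phi$ at the flat data gives
$$\Phi=\operatorname{div}F+Q,\qquad Q:\mathcal G\to C^{m-2,\alpha}_{2+2\tau}\subset L^1\ \text{ smooth}.$$
In particular, $\mathbb P(w)$ is defined for every $w\in\mathcal X$ with $Lw\in L^1$.

On $\mathcal C$ we have $16\pi\mathbb P=\int_\Sigma F^jn_j+\int_M((u,Z)-Q)$, which is smooth. For tangent $w$ we have $-DQ(w)=\operatorname{div}F(w)$, so the derivative of $\mathbb P$ along $w$ is $\mathbb P(w)$. Thus (i) is equivalent to
$$\mathbb P^\sharp\cdot\mathbb P(w)=0\quad\text{for all }w\in\ker L\cap\ker D\beta.\tag{9}$$
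Here and below, $\mathbb P^\sharp$, $\mathbb P_\mu$ and $F$ without an argument are evaluated at $(g,\pi)$.

### Regularity of KIDs

**Lemma 4.** *Let $\xi\in L^\infty(M;\mathbb R^4)$ satisfy $\int\xi\cdot Lw=0$ for all $w\in\mathcal X$ compactly supported in the interior. Then $\xi$ is a KID, and $\xi-a\in C^{m,\alpha}_\tau$ for some $a\in\mathbb R^4$. If $a=0$, then $\xi=0$.*

*Proof.* Test with $w=\Lambda U$, where $U$ is smooth and compactly supported in the interior. By (1), in the sense of distributions,
$$\partial_j\partial_k\xi=\partial_l(A^l_{jk}\xi)-B_{jk}\xi\qquad\text{for all }j,k,$$
with matrix coefficients in the same spaces as $A$ and $B$.

Take the trace, and let $\Gamma=-1/(4\pi r)$. Locally, $\xi$ is a harmonic function plus $\partial_l\Gamma*(\psi A^l_{jj}\xi)-\Gamma*(\psi B_{jj}\xi)$, where $\psi$ is a cutoff. Fact (A) gives first $\xi\in C^{0,\alpha}_{\rm loc}$ and then $\xi\in C^{1,\alpha}_{\rm loc}$. The equation now reads
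$$\partial^2\xi=\tilde A\,\partial\xi+\tilde B\,\xi,\qquad\tilde A\in C^{m-1,\alpha}_{\tau+1},\quad\tilde B\in C^{m-2,\alpha}_{\tau+2}.\tag{10}$$
So $\xi$ is $C^2$ in the interior and is a KID.

Apply Gronwall's inequality to (10) along radial rays, in both directions from $S_2$. It shows that $\partial\xi$ is bounded. Hence $\partial^2\xi$ is bounded and tends to zero at infinity. Since $\xi$ is bounded, Taylor's formula gives $\partial\xi\to0$ as well.

Put $\eta(\rho)=\sup_{r\ge\rho}|\xi|$. Integrating (10) inward from infinity and using Gronwall's inequality again gives
$$|\partial\xi|\le Cr^{-1-\tau}\eta(r).$$
Integration along rays and spheres yields $\xi=a+O(r^{-\tau})$ for a constant $a$. By (10), $\partial^2\xi=O(r^{-2-\tau})$. Thus $\xi-a\in C^{1,\alpha}_\tau$ up to the boundary, and repeated use of (10) gives $\xi-a\in C^{m,\alpha}_\tau$.

If $a=0$, then $\eta(\rho)\le C\int_\rho^\infty t^{-1-\tau}\eta(t)\,dt$. Gronwall's inequality forces $\eta=0$. $\square$

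### (i) implies (ii)

Let $\mathcal D\subset\mathcal Y\cap L^1$ be the space of $f\in C^{m-2,\alpha}_{2+2\tau}$ that vanish near $\Sigma$. By (7), $|F(\Lambda U)|\le C(|\partial U|+|U|/r)$. So (2) gives $|\mathbb P(\Lambda Rf)|\le C\|f\|_{L^1}$ on $\mathcal D$. Since $(L^1)^*=L^\infty$, there is a bounded $\xi$ with
$$\mathbb P^\sharp\cdot\mathbb P(\Lambda Rf)=\int_M\xi\cdot f\qquad(f\in\mathcal D).$$
Suppose that $w\in\mathcal X$ vanishes near $\Sigma$ and $Lw\in\mathcal D$. Then $w-\Lambda RLw$ is tangent to $\mathcal C$, and (9) gives
$$\int_M\xi\cdot Lw=\mathbb P^\sharp\cdot\mathbb P(w).\tag{11}$$
For compactly supported $w$ the right side is zero, so $\xi$ is a KID by Lemma 4.

Now let $\zeta$ be a smooth cutoff that vanishes near $\{r\le1\}$ and equals $1$ for $r\ge2$. Take $w=(\zeta r^{-1}\delta_{ij},0)$. Then $\operatorname{div}F(w)$ has compact support, so $Lw\in\mathcal D$. Also $\mathbb P(w)=(\frac12,0,0,0)$. The right side of (11) is $-\mathbb P_0/2\ne0$, so $\xi\neq0$.

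### (ii) implies (iii)

By Lemma 4, the KID $\xi=(N,X)$ satisfies $\xi-a\in C^{m,\alpha}_\tau$ with $a\ne0$. We prove the relation
$$a^0\mathbb P_i+a^i\mathbb P_0=0,\tag{12}$$
which is due to Beig and Chruściel [BC, Proposition 3.1]. Since $\mathbb P_0\ne0$, it shows that $a$ is a nonzero multiple of $\mathbb P^\sharp$. Rescaling $\xi$ then gives (iii).

The $\sigma$-component of $L^*\xi=0$ is $2NK+\mathcal L_Xg=0$. Put $c_{ij}=g_{ij}-g_{ll}\delta_{ij}$, so that $F_0^j=\partial_kc_{jk}$. Expand the equation at infinity and subtract its Euclidean trace times $\delta_{ij}$. This gives
$$-a^0F_i^j=a^k\partial_kc_{ij}+\partial_iX^j+\partial_jX^i-2\delta_{ij}\partial_kX^k+\varepsilon_{ij},\qquad\varepsilon\in C^{1,\alpha}_{1+2\tau}.$$
Equivalently,
$$-a^0F_i^j-a^iF_0^j=\Xi_{ij}+\partial_k\Psi_{ijk}+\varepsilon_{ij},\tag{13}$$
where
$$
\begin{aligned}
\Xi_{ij}&=a^jF_0^i-a^iF_0^j+\partial_jX^i-\partial_iX^j,\\
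\Psi_{ijk}&=a^kc_{ij}-a^jc_{ik}+2\delta_{ik}X^j-2\delta_{ij}X^k.
\end{aligned}
$$
Here $\Xi$ is skew, and $\Psi$ is skew in $j,k$. Both $\operatorname{div}F$ and $\partial\varepsilon$ are integrable. So applying $\partial_j$ to (13) shows that $\partial_j\Xi_{ij}\in L^1$.

The divergence of a skew $C^1$ matrix field is a curl, and so has zero flux through $S_\rho$. For fixed $i$, apply this to $\Psi_{ijk}$ and to $x^i\Xi_{jk}$:
$$\int_{S_\rho}\partial_k\Psi_{ijk}\,n_j=0,\qquad\int_{S_\rho}\Xi_{ij}\,n_j=\int_{S_\rho}x^in_j\,\partial_k\Xi_{jk}.$$
The last integral is bounded by $\rho\int_{S_\rho}|\operatorname{div}\Xi|$. This tends to zero along some sequence $\rho\to\infty$, because $\operatorname{div}\Xi\in L^1$. The flux of $\varepsilon$ is $O(\rho^{1-2\tau})$. Taking fluxes in (13) along that sequence proves (12).

### (iii) implies (i)

Let $\xi=(N,X)$ be as in (iii), and let $w=(h,\sigma)\in\ker L\cap\ker D\beta$. The formulas for $\Phi$ give Green's identity
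$$0=\xi\cdot Lw-w\cdot L^*\xi=\partial_j\big(\sqrt g\,\Omega_1^j+\Omega_2^j\big),$$
where, identifying vectors and covectors by $g$,
$$
\begin{aligned}
\Omega_1&=N(\operatorname{div}_gh-\nabla\operatorname{tr}h)-h(\nabla N,\cdot)+(\operatorname{tr}h)\nabla N,\\
\Omega_2^j&=2X^i(g_{ik}\pi^{kj})^{\displaystyle\cdot}-X^j\pi^{kl}h_{kl}.
\end{aligned}
$$
At infinity the total current is $\mathbb P^\sharp\cdot F^j(w)+O(r^{-1-2\tau})$. Its flux therefore tends to $16\pi\,\mathbb P^\sharp\cdot\mathbb P(w)$. To prove (9), it remains to show that both fluxes through $\Sigma$ vanish. On $\Sigma$ we have $h|_{T\Sigma}=0$ and $\sqrt g\,n_j\,dS=\nu_j\,dA_\gamma$.

*The first flux.* Let $W$ be the tangential part of $h(\nu,\cdot)$. When $h|_{T\Sigma}=0$, the variation of mean curvature is
$$2\dot H=\nu(\operatorname{tr}h)-(\operatorname{div}_gh)(\nu)-\operatorname{div}_\Sigma W.$$
Since $\dot H=0$ and $\operatorname{tr}h=h(\nu,\nu)$ on $\Sigma$,
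$$g(\Omega_1,\nu)=-N\operatorname{div}_\Sigma W-W(N)=-\operatorname{div}_\Sigma(NW).$$
This integrates to zero.

*The second flux.* Let $\theta=K(\nu,\cdot)-(\operatorname{tr}K)g(\nu,\cdot)$, so that $g_{ik}\pi^{kj}n_j\,dS=\theta_i\,dA_\gamma$. The Bartnik data fix $dA_\gamma$, $\theta|_{T\Sigma}$ and $\theta(\nu)=-\operatorname{tr}_\gamma K$.

Differentiating the conditions that $\nu$ is a unit normal gives $h^{kl}=-\nu^k\dot\nu^l-\dot\nu^k\nu^l$. Hence $\pi^{kl}h_{kl}=-2\sqrt g\,\theta(\dot\nu)$, and
$$\Omega_2^jn_j\,dS=2\big[\dot\theta(X)+g(X,\nu)\theta(\dot\nu)\big]dA_\gamma=2g(X,\nu)\,\big(\theta(\nu)\big)^{\displaystyle\cdot}\,dA_\gamma=0.$$
This proves (9) and completes the proof of Theorem 2. $\square$

## 5. The endpoint and some remarks

### The case $\tau=1$

Construct $R$ using the exponent $3/4$. It maps $C^{m-2,\alpha}_4$ boundedly into $C^{m,\alpha}_1$. Indeed, the values of $J$ have compact support. For $f\in\mathring C^{m-2,\alpha}_4$, the function $v=(I+E)^{-1}f=f-Ev$ lies in $\mathring C^{m-2,\alpha}_{7/2}$, and (4) applies.

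The flux of $F$ is now bounded, so we replace the target $\mathcal Y$ by the Banach space $\mathcal Y'$ of those $f$ for which
$$\|f\|_{\mathcal Y'}=\|f\|_{C^{m-2,\alpha}_3}+\sup_\rho\Big|\int_{M_\rho}f\Big|<\infty.$$
The map $\Phi=\operatorname{div}F+Q$ is smooth into $\mathcal Y'$.

For $f\in\mathcal Y'$, let $v=\Gamma*(\zeta f)$. In the region $|y|\le|x|/2$, use $\Gamma(x-y)=\Gamma(x)+O(|y|/|x|^2)$ and the bound on $\int_{M_\rho}f$. In the remaining region, use $|f(y)|\le\|f\|_{\mathcal Y'}|y|^{-3}$. Together these give $|v|\le C\|f\|_{\mathcal Y'}/r$. Rescaled interior Schauder estimates then bound $v$ in $C^{m,\alpha}_1$.

With $U^{jk}=\delta^{jk}\zeta v$ we have $f-PU\in C^{m-2,\alpha}_4$. So $f\mapsto U+R(f-PU)$ is a bounded right inverse of $P$ on $\mathcal Y'$. With this inverse, §3 proves Theorem 1. Section 4 uses $R$ only on $\mathcal D\subset C^{m-2,\alpha}_4$ and applies unchanged. $\square$

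### Remarks

1. The introduction of [An] writes the constraints without the factor $\sqrt g$. That solution set is a level set of $\Phi-(\sqrt g-1)(u,2Z)$. The extra term changes only $B$ and $Q$, so Theorem 1 holds for it too.

2. A KID that is timelike outside a compact set is automatically bounded, so Theorem 2 also covers this meaning of "asymptotically timelike". To see this, we may assume $\tau<1$. Equation (10) and Gronwall's inequality give $\partial\xi=c+O(r^{-\tau})$ for a constant matrix $c$. Near infinity $N$ has a fixed sign and $|X|_g<|N|$, so $c=0$. Then (10) gives $\partial\xi=O(r^{-2\tau})$, which is integrable along rays.

3. Section 3 also gives a smooth submanifold when $\beta$ is replaced by the full data $(g,\partial_rg,K)|_\Sigma$. McCormick [Mc] considered this boundary condition in $H^2\times H^1$ and expected surjectivity onto the natural target to fail. By (8), it holds in the Hölder setting for $\tau<1$. We make no claim about the Sobolev setting.
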